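\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ai}[1]{[#1]_{A_\infty}}
\newcommand{\Osc}{\mathrm{Osc}_{\exp L^r}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Rn}{\mathbb R^n}

\title[A short proof of mixed weak type inequalities]{A short proof of the mixed weak type inequalities of Caldarelli and Rivera-R\'ios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative mixed weak type estimates of Caldarelli and Rivera-R\'ios for Calder\'on--Zygmund operators, their commutators and rough singular integrals, with the same dependence on the weights. A single argument gives all of them. After sparse domination, it consists of a counting lemma and H\"older's inequality on the family of cubes.
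\end{abstract}

\maketitle

\section{Introduction and Main Results}

Muckenhoupt and Wheeden \cite{MW} began the study of weak type inequalities in which a weight also appears inside the level set. Sawyer \cite{S} considered the general form
\begin{equation}\label{eq:mixed}
uv\left(\left\{x:\frac{|U(fv)(x)|}{v(x)}>t\right\}\right)\le\frac{c_{u,v}}{t}\int|f|\,uv
\end{equation}
and proved it for the maximal operator on the line when $u,v\in A_1$. Cruz-Uribe, Martell and P\'erez \cite{CUMP} extended \eqref{eq:mixed} to $\Rn$ and to Calder\'on--Zygmund operators, and also proved it for $u\in A_1$ and $v\in A_\infty(u)$. The case $u\in A_1$, $v\in A_\infty$ was settled in \cite{LiOP}. Quantitative bounds appeared in \cite{OPR}, and commutators were treated in \cite{BCP}.

This note concerns the two main theorems of Caldarelli and Rivera-R\'ios \cite{CRR}. In them, $T$ is a Calder\'on--Zygmund operator, and $T_\Omega$ is the principal value convolution with $\Omega(x/|x|)|x|^{-n}$, where $\Omega\in L^\infty(\mathbb S^{n-1})$ has mean zero. The commutators are $T_b^0=T$ and $T_b^mf=b\,T_b^{m-1}f-T_b^{m-1}(bf)$. For $m\ge1$, $r>1$ and $b\in\Osc$, the substitute for \eqref{eq:mixed} is
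\begin{equation}\label{eq:comm}
uv\left(\left\{\frac{|T_b^m(fv)|}{v}>t\right\}\right)\le C\,\Gamma\int_{\Rn}\Phi_{m/r}\left(\frac{|f|\,\|b\|_{\Osc}^m}{t}\right)uv\qquad(t>0),
\end{equation}
where $\Phi_\rho(x)=x(1+\log^+x)^\rho$. Throughout, $C$ depends only on $n,p,m,r$ and on $T$ or $\Omega$. The remaining notation is fixed in Section \ref{sec:prelim}.

\begin{thm}[\cite{CRR}]\label{thm:1}
Suppose that $u\in A_1$ and $v\in A_p(u)$, where $1<p<\infty$.
\begin{enumerate}
\item The operator $T$ satisfies
\[
\left\|\frac{T(fv)}{v}\right\|_{L^{1,\infty}(uv)}\le C\Ai{uv}[u]_{A_1}\log\bigl(e+\Ai{uv}[u]_{A_1}[v]_{A_p(u)}\bigr)\|f\|_{L^1(uv)}.
\]
\item Inequality \eqref{eq:comm} holds with
\[
\Gamma=\sum_{h=0}^mN_h\log\bigl(e+N_h[v]_{A_p(u)}\bigr)^{1+\frac hr},\qquad N_h=[u]_{A_1}\Ai{uv}^{1+\frac hr}\Ai{u}^{\frac{m-h}r}.
\]
\item With $N=\Ai{uv}[u]_{A_1}\Ai{u}$, the operator $T_\Omega$ satisfies
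\[
\left\|\frac{T_\Omega(fv)}{v}\right\|_{L^{1,\infty}(uv)}\le CN\log\bigl(e+N[v]_{A_p(u)}\bigr)\|f\|_{L^1(uv)}.
\]
\end{enumerate}
\end{thm}

The second theorem reduces to the familiar $A_1$ bounds when $v=1$.

\begin{thm}[\cite{CRR}]\label{thm:2}
Suppose that $v\in A_1$ and $u\in A_1(v)$.
\begin{enumerate}
\item The operator $T$ satisfies
\[
\left\|\frac{T(fv)}{v}\right\|_{L^{1,\infty}(uv)}\le C[v]_{A_1}\Ai{v}[u]_{A_1(v)}\log\bigl(e+\Ai{uv}[v]_{A_1}\bigr)\|f\|_{L^1(uv)}.
\]
\item Inequality \eqref{eq:comm} holds with
\[
\Gamma=\Ai{v}[u]_{A_1(v)}\sum_{h=0}^mD_h\log(e+D_h)^{1+\frac hr},\qquad D_h=[v]_{A_1}\Ai{v}^{\frac hr}\Ai{uv}^{\frac{m-h}r}.
\]
\item The operator $T_\Omega$ satisfies
\[
\left\|\frac{T_\Omega(fv)}{v}\right\|_{L^{1,\infty}(uv)}\le C\Ai{uv}[v]_{A_1}\Ai{v}[u]_{A_1(v)}\log\bigl(e+\Ai{uv}[v]_{A_1}\bigr)\|f\|_{L^1(uv)}.
\]
\end{enumerate}
\end{thm}

The proofs in \cite{CRR} follow a method from \cite{DSLR,LORR,LPRR}. The cubes of a sparse family are sorted by the dyadic sizes of two averages. In each class, sets of bounded overlap are built by removing a number of generations comparable to an $A_\infty$ constant. Each class is then estimated in two ways, and a double series of minima is summed. This is done for each of the six estimates. The later generalization \cite{IR2} rests on the same steps.

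For $v=1$ and without commutators, Nieraeth and Stockdale \cite{NS} found a simpler proof. It avoids one of the two splittings by means of H\"older's inequality, but keeps the other, together with a disjointness lemma of Lacey and Scurry. More recently, Gon\c calves and Lorist \cite{GL} added a weighted counting estimate to the Lacey--Scurry method to obtain weak type bounds for sparse operators. Neither paper addresses Theorems \ref{thm:1} and \ref{thm:2}.

Here all six estimates come from one argument, with no splitting by size, no bounded overlap lemma and no double series. The only substantial results we quote are sparse domination and the sharp reverse H\"older inequality, both of which are also inputs in \cite{CRR}.

Several ingredients are borrowed. The exceptional set and the changes of weight in the averages are those of \cite{CRR}. H\"older's inequality with an exponent depending logarithmically on the weight is used as in \cite{NS}, and such a choice of exponent goes back at least to \cite{LOP}. Lemma \ref{lem:count} is a variant of the weighted Carleson lemma (see \cite[Lemma 3.1]{MP}); in view of this and of \cite{GL}, we claim no priority for it. Lemma \ref{lem:local} is a standard use of the reverse H\"older inequality, as in \cite{LPRR,CRR}. Our contribution is the observation that one counting lemma controls both factors of the sparse form, for all three operators and under both sets of hypotheses.

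Section \ref{sec:prelim} collects the notation and the quoted results, and Section \ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

A weight is a locally integrable function that is positive almost everywhere. For a cube $Q$ and a weight $\mu$ we write
\[
\av{f}_Q=\frac1{|Q|}\int_Qf,\qquad\av{f}_{s,Q}=\av{|f|^s}_Q^{1/s},\qquad\av{f}^\mu_Q=\frac1{\mu(Q)}\int_Qf\mu,\qquad\beta_Q=|b-\av{b}_Q|.
\]
Infima of functions are essential infima, and $s'=s/(s-1)$. The letter $U$ stands for $T_b^m$ with $m\ge0$ or for $T_\Omega$. For $T$ and $T_\Omega$ we set $m=0$, $b=0$ and $r=2$, and zeroth powers are equal to $1$.

\subsection{Sparse domination results}
Calder\'on--Zygmund operators are bounded on $L^2$ and have kernels satisfying the usual size and Dini conditions. Dyadic lattices are as in \cite{LN}. Each is countable, and any two of its cubes are nested or disjoint. A family $\cS$ of cubes is $\eta$-sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge\eta|Q|$. Below, \emph{sparse} means $\eta$-sparse with $\eta$ depending only on $n$.

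\begin{thm}\label{thm:sparse}
Let $f$ and $g$ be bounded and compactly supported.
\begin{enumerate}
\item \textup{(\cite{Le1} for $m=0$, \cite{LORR} for $m=1$, \cite{IR1} in general; see also \cite{LORR2}.)} For $b\in BMO$ there are dyadic lattices $\cD_1,\dots,\cD_{3^n}$ and sparse families $\cS_j\subset\cD_j$ such that, almost everywhere,
\[
|T_b^mf|\le C\sum_{j=1}^{3^n}\sum_{h=0}^m\sum_{Q\in\cS_j}\av{\beta_Q^h|f|}_Q\,\beta_Q^{m-h}\chi_Q.
\]
\item \textup{(\cite{CCDO,Le2}.)} For every $s>1$ there is a sparse family $\cS$ such that
\[
\Bigl|\int gT_\Omega f\Bigr|\le Cs'\sum_{Q\in\cS}\av{|f|}_Q\av{g}_{s,Q}|Q|.
\]
\end{enumerate}
\end{thm}

By the three lattice theorem \cite{LN}, every cube lies in a cube of comparable size from one of $3^n$ fixed lattices. Enlarge the cubes in (2) in this way. The enlarged cubes inherit the sets $E_Q$, so they form sparse families and each arises boundedly many times.

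Both parts therefore yield the following statement. Given $f$, there are lattices $\cD_1,\dots,\cD_{3^n}$ such that, for every bounded compactly supported $g\ge0$ and every $s>1$, some sparse families $\cS_j\subset\cD_j$ satisfy
\begin{equation}\label{eq:sparse}
\int|Uf|\,g\le C\theta\sum_{j=1}^{3^n}\sum_{h=0}^m\sum_{Q\in\cS_j}\av{\beta_Q^h|f|}_Q\av{\beta_Q^{m-h}g}_{s,Q}|Q|.
\end{equation}
Here $\theta=1$ for $T_b^m$ and $\theta=s'$ for $T_\Omega$.

As usual, we prove the main estimates when $fv$ is bounded and compactly supported. They extend to every $f$ for which the right-hand side is finite, by truncation and convergence in $uv$-measure.

\subsection{$A_p$ weights and exponential oscillation}
The constants of the weights, all at least $1$, are
\begin{gather*}
[v]_{A_p(u)}=\sup_Q\av{v}_Q^u\bigl(\av{v^{-\frac1{p-1}}}_Q^u\bigr)^{p-1},\qquad[v]_{A_1(u)}=\sup_Q\frac{\av{v}_Q^u}{\inf_Qv},\\
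\Ai{\mu}=\sup_Q\frac1{\mu(Q)}\int_QM(\mu\chi_Q),
\end{gather*}
where $M$ is the Hardy--Littlewood maximal operator and $A_p=A_p(1)$. The definitions give $[uv]_{A_p}\le[u]_{A_1}^p[v]_{A_p(u)}$ for $1\le p<\infty$, so $uv\in A_\infty$ in both theorems. For $p>1$ and any measurable set $G$, H\"older's inequality applied to $\chi_Gv^{1/p}\cdot v^{-1/p}$ gives
\begin{equation}\label{eq:Ap}
\bigl(\av{\chi_G}_Q^u\bigr)^p\le\av{\chi_Gv}_Q^u\bigl(\av{v^{-\frac1{p-1}}}_Q^u\bigr)^{p-1}\le[v]_{A_p(u)}\av{\chi_G}_Q^{uv}.
\end{equation}

The sharp reverse H\"older inequality \cite{HP} provides a dimensional constant $\tau_n$ such that, for every $\mu\in A_\infty$ and every cube $Q$,
\begin{equation}\label{eq:RH}
\av{\mu}_{\ell_\mu',Q}\le2\av{\mu}_Q,\qquad\text{where }\ell_\mu=1+\tau_n\Ai{\mu}.
\end{equation}

Finally, $\|b\|_{\Osc}$ is the infimum of the $\lambda>0$ such that $\av{\exp((\beta_Q/\lambda)^r)}_Q\le2$ for all $Q$. By homogeneity it suffices to estimate the level sets at $t=1$, and we may assume from now on that
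\begin{equation}\label{eq:osc}
\av{e^{\beta_Q^r}}_Q\le2\qquad\text{for every cube }Q.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Scheme of the proofs}
Write $w=uv$ and $W=\Ai{w}$. We average $f$ with respect to a weight $\mu$ and the level set with respect to a weight $\sigma$. The two theorems correspond to the choices $(\mu,\sigma)=(w,u)$ and $(\mu,\sigma)=(v,w)$ in the following statement.

\begin{prop}\label{prop:main}
Let $w,\mu,\sigma\in A_\infty$ with $w/\mu\in A_1(\mu)$. Suppose that $\kappa,K,p\ge1$ are such that, for all cubes $Q$ and measurable sets $G$,
\begin{align}
\av{\mu}_Q\av{\sigma}_Q&\le\kappa\,\av{w}_Q\,\inf_Q\frac\mu v\,\inf_Q\frac\sigma u,\label{eq:H1}\\
\bigl(\av{\chi_G}_Q^\sigma\bigr)^p&\le K\av{\chi_G}_Q^w.\label{eq:H2}
\end{align}
Put $\Lambda=\Ai{\mu}[w/\mu]_{A_1(\mu)}$ and
\[
D_h=\kappa\Ai{\mu}^{\frac hr}\Ai{\sigma}^{\frac{m-h}r}\quad\text{if }U=T_b^m,\qquad D_0=\kappa\Ai{\sigma}\quad\text{if }U=T_\Omega.
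\]
Then, under the normalization \eqref{eq:osc},
\[
w\bigl(\{|U(fv)|>v\}\bigr)\le C\Lambda\sum_{h=0}^mD_h\log(e+D_hKW)^{1+\frac hr}\int\Phi_{m/r}(|f|)\,w.
\]
\end{prop}

To prove it, we regard a sparse family as a measure space in which $Q$ has mass $w(Q)$. The sparse form is then the integral of a product of two bounded functions on this space. Lemma \ref{lem:count} estimates their distribution functions, and H\"older's inequality finishes the proof. Lemma \ref{lem:local} takes care of the symbol $b$ and the exponent $s$.

\subsection{Lemmata}

\begin{lem}\label{lem:count}
Let $\mu\in A_\infty$ and $w/\mu\in A_1(\mu)$, and let $\cS$ be an $\eta$-sparse family in a dyadic lattice. For every measurable $F\ge0$,
\[
\sum_{Q\in\cS:\ \av{F}_Q^\mu>1}w(Q)\le\eta^{-1}\Ai{\mu}[w/\mu]_{A_1(\mu)}\int Fw.
\]
\end{lem}

\begin{proof}
We may assume that $\cS$ is finite and that $\av{F}_Q^\mu>1$ for all $Q\in\cS$. Put $z=w/\mu$ and $\cS_\lambda=\{Q\in\cS:\inf_Qz>\lambda\}$. If $R$ is a maximal cube of $\cS_\lambda$, then
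\[
\eta\sum_{Q\in\cS_\lambda,\,Q\subset R}\mu(Q)\le\sum_{Q\in\cS_\lambda,\,Q\subset R}\av{\mu}_Q|E_Q|\le\int_RM(\mu\chi_R)\le\Ai{\mu}\,\mu(R)\le\Ai{\mu}\int_RF\mu.
\]
The maximal cubes are disjoint and lie in $\{z>\lambda\}$ up to null sets. Hence
\[
\sum_{Q\in\cS}\mu(Q)\inf_Qz=\int_0^\infty\sum_{Q\in\cS_\lambda}\mu(Q)\,d\lambda\le\frac{\Ai{\mu}}\eta\int_0^\infty\int_{\{z>\lambda\}}F\mu\,dx\,d\lambda=\frac{\Ai{\mu}}\eta\int Fw.
\]
It remains to note that $w(Q)\le[z]_{A_1(\mu)}\,\mu(Q)\inf_Qz$.
\end{proof}

\begin{lem}\label{lem:local}
Let $\mu,\sigma\in A_\infty$, $0\le h\le m$ and $\rho=h/r$, and let $Q$ be a cube.
\begin{enumerate}
\item There is $c_0=c_0(n,m,r)$ such that, for every $t>0$,
\[
\av{\Phi_\rho(|f|/t)}_Q^\mu\le1\quad\Longrightarrow\quad\av{\beta_Q^h|f|}_Q^\mu\le c_0\Ai{\mu}^\rho\,t.
\]
\item If $s'=4\ell_\sigma$, then for every measurable set $G$,
\[
\av{\beta_Q^h\sigma\chi_G}_{s,Q}\le C\Ai{\sigma}^\rho\av{\sigma}_Q\bigl(\av{\chi_G}_Q^\sigma\bigr)^{1/2}.
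\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x,y\ge0$ we have $y\le2\log^+x$ or $x\le e^{y/2}$, and in either case
\[
xy^\rho\le C\bigl(\Phi_\rho(x)+e^y\bigr).
\]
Take $x=|f|/t$ and $y=\beta_Q^r/\ell_\mu$, and average with respect to $\mu$. This proves the claim, because H\"older's inequality, \eqref{eq:RH} and \eqref{eq:osc} give $\av{e^y}_Q^\mu\le2\av{e^{\beta_Q^r}}_Q^{1/\ell_\mu}\le4$.

(2) Write $\ell=\ell_\sigma$. Since $\frac1s=\frac12+\frac1{2\ell'}+\frac1{4\ell}$, H\"older's inequality gives
\[
\av{\beta_Q^h\sigma\chi_G}_{s,Q}\le\av{\sigma\chi_G}_Q^{1/2}\,\av{\sigma}_{\ell',Q}^{1/2}\,\av{\beta_Q^h}_{4\ell,Q}.
\]
Use \eqref{eq:RH} for the second factor. The third is at most $2(4\ell\rho)^\rho$, by \eqref{eq:osc} and the inequality $y^\alpha\le\alpha^\alpha e^y$ with $y=\beta_Q^r$ and $\alpha=4\ell\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $I=\int\Phi_{m/r}(|f|)w$, and let $\cD_j$ be the lattices attached to $fv$ in \eqref{eq:sparse}. Let $H$ be the union of all the cubes $Q$ in these lattices with $\av{\Phi_{m/r}(|f|)}_Q^\mu>1$. A finite union of such cubes from one lattice is a disjoint union of some of them, and disjoint cubes form a sparse family. Thus Lemma \ref{lem:count} gives $w(H)\le C\Lambda I$. It therefore suffices to estimate, uniformly in $L>0$, the measure of
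\[
G=\{x\notin H:\ |U(fv)(x)|>v(x),\ |x|+u(x)\le L\}.
\]
We have $w(G)<\infty$, and we may assume that $w(G)>0$.

\medskip\noindent\emph{The sparse form.}
Since $w(G)\le\int|U(fv)|\,u\chi_G$, we apply \eqref{eq:sparse} with $g=u\chi_G$ and $s'=4\ell_\sigma$, and keep the largest of the $3^n(m+1)$ inner sums. This gives an index $h$ and a sparse family $\cS$ in one of the lattices, whose cubes we may assume to meet $G$, such that
\begin{align*}
w(G)&\le C\theta\sum_{Q\in\cS}\av{\beta_Q^h|f|v}_Q\av{\beta_Q^{m-h}u\chi_G}_{s,Q}|Q|\\
&\le C\theta\kappa\sum_{Q\in\cS}\av{\beta_Q^h|f|}_Q^\mu\,\frac{\av{\beta_Q^{m-h}\sigma\chi_G}_{s,Q}}{\av{\sigma}_Q}\,w(Q).
\end{align*}
In the second line we used $v\le\mu/\inf_Q(\mu/v)$ and $u\le\sigma/\inf_Q(\sigma/u)$ on $Q$, and then \eqref{eq:H1}. Put $\rho=h/r$ and
\[
a_Q=\frac{\av{\beta_Q^h|f|}_Q^\mu}{c_0\Ai{\mu}^\rho},\qquad d_Q=\av{\chi_G}_Q^w.
\]
Lemma \ref{lem:local}(2), with $m-h$ in place of $h$, now yields
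\begin{equation}\label{eq:form}
w(G)\le CD_h\sum_{Q\in\cS}a_Q\bigl(\av{\chi_G}_Q^\sigma\bigr)^{1/2}w(Q).
\end{equation}

\medskip\noindent\emph{The two factors.}
Let $q>1$ satisfy $q'\ge4p$, so that $q<2$. The constants below do not depend on $q$. No cube of $\cS$ is contained in $H$, so $a_Q\le1$ by Lemma \ref{lem:local}(1). By the same lemma, $a_Q>t$ forces $\av{\Phi_\rho(|f|/t)}_Q^\mu>1$. For $0<t<1$, Lemma \ref{lem:count} therefore gives
\[
\sum_{Q\in\cS:\,a_Q>t}w(Q)\le C\Lambda\int\Phi_\rho(|f|/t)\,w\le C\Lambda I\,\frac{(1+\log\frac1t)^\rho}t.
\]
Integrating against $qt^{q-1}\,dt$ over $(0,1)$ and substituting $t=e^{-y}$, we get
\begin{equation}\label{eq:a}
\sum_{Q\in\cS}a_Q^q\,w(Q)\le C\Lambda I\int_0^\infty e^{-(q-1)y}(1+y)^\rho\,dy\le\frac{C\Lambda I}{(q-1)^{1+\rho}}.
\end{equation}

Next, Lemma \ref{lem:count} with $w$ in the role of $\mu$ and with $F=\chi_G/t$ gives $\sum_{d_Q>t}w(Q)\le CWw(G)/t$. We integrate this against $2t\,dt$ over $(0,1)$. Since both averages of $\chi_G$ are at most $1$ and $q'/2\ge2p$, hypothesis \eqref{eq:H2} yields
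\begin{equation}\label{eq:d}
\sum_{Q\in\cS}\bigl(\av{\chi_G}_Q^\sigma\bigr)^{q'/2}w(Q)\le K^2\sum_{Q\in\cS}d_Q^2\,w(Q)\le CK^2Ww(G).
\end{equation}

\medskip\noindent\emph{Conclusion.}
By \eqref{eq:form}, H\"older's inequality, \eqref{eq:a} and \eqref{eq:d},
\[
w(G)\le CD_h\left(\frac{\Lambda I}{(q-1)^{1+\rho}}\right)^{1/q}\bigl(K^2Ww(G)\bigr)^{1/q'}.
\]
Dividing by $w(G)^{1/q'}$ and raising to the power $q$, we obtain
\begin{equation}\label{eq:last}
w(G)\le CD_h\,\frac{(D_hK^2W)^{q-1}}{(q-1)^{1+\rho}}\,\Lambda I.
\end{equation}
Choose $q$ by $1/(q-1)=4p\log(e+D_hKW)$. Then $q'\ge4p$ and $(D_hK^2W)^{q-1}\le e$, so
\[
w(G)\le C\Lambda D_h\log(e+D_hKW)^{1+\frac hr}\,I.\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{thm:1}}
Take $\mu=w$ and $\sigma=u$, so that $\Lambda=W$. Condition \eqref{eq:H1} reads $\av{u}_Q\le\kappa\inf_Qu$, which holds with $\kappa=[u]_{A_1}$. Condition \eqref{eq:H2} is \eqref{eq:Ap}, with $K=[v]_{A_p(u)}$. The product $\Lambda D_h=WD_h$ equals $\Ai{uv}[u]_{A_1}$ for $T$, $N_h$ for $T_b^m$, and $N$ for $T_\Omega$. Proposition \ref{prop:main} thus gives exactly the three stated estimates.\qed

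\subsection{Proof of Theorem \ref{thm:2}}
Take $\mu=v$ and $\sigma=w$, so that $\Lambda=\Ai{v}[u]_{A_1(v)}$. Condition \eqref{eq:H1} holds with $\kappa=[v]_{A_1}$, and \eqref{eq:H2} holds with $K=p=1$. For $T$ we have $D_0=[v]_{A_1}$, which gives (1). For $T_\Omega$ we have $D_0=[v]_{A_1}W$ and $\log(e+D_0W)\le2\log(e+D_0)$, which gives (3).

For the commutators, the numbers $D_h$ are those in the statement, and we only have to remove $W$ from $\log(e+D_hW)$. Since $W\le D_0^{r/m}$,
\[
\log(e+D_hW)\le\Bigl(1+\frac rm\Bigr)\log(e+D_h)+\frac rm\log^+\frac{D_0}{D_h}.
\]
Using $(\log^+x)^{1+h/r}\le Cx$, we conclude that
\[
D_h\log(e+D_hW)^{1+\frac hr}\le CD_h\log(e+D_h)^{1+\frac hr}+CD_0.
\]
The term $D_0$ is dominated by the summand with $h=0$ in the statement, so (2) follows.\qed

\begin{rem}
The same proof shows that the logarithms in parts (1) and (3) of Theorem \ref{thm:1} can be replaced by $\log(e+[v]_{A_p(u)})$. In those cases $\mu=w$ and $m=0$, so disjointness alone gives $w(H)\le3^nI$. Keep this $H$ and estimate the set $\{|U(fv)|>\lambda v\}$ with $\lambda=D_0W$. Then $D_0$ is replaced by $1/W$ in \eqref{eq:last}, which becomes $w(G)\le CK^{2(q-1)}I/(q-1)$. Now take $1/(q-1)=4p\log(e+K)$ and use homogeneity in $f$.
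\end{rem}

\end{document}
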